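\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Divergence of WENO schemes]{Divergence of WENO schemes for convex Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65M06, 65M12, 35F21, 49L25}
\maketitle

\begin{abstract}
We show that the standard WENO schemes for Hamilton-Jacobi equations need not converge to the viscosity solution, even when the Hamiltonian is convex. For the level set equation $u_t+|\nabla u|=0$ in three dimensions, we construct a $C^\infty$ initial function whose numerical solutions become unbounded as the grid is refined. This holds for reconstructions of orders three to eleven with the Godunov numerical Hamiltonian and the usual Runge-Kutta methods, however small the CFL number. Among Lipschitz or $C^1$ initial functions, divergence is generic in the sense of Baire, for every isotropic convex Hamiltonian with a strict minimum. The cause is a two-valued grid function, built from a perfect binary code, which the schemes amplify without changing its shape. We also obtain counterexamples for Lax-Friedrichs schemes, for anisotropic equations in the plane, for static equations, and for equations on surfaces extended to a narrow band.
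\end{abstract}

\section{Introduction}

Hamilton-Jacobi equations describe moving fronts, travel times, and the value functions of optimal control problems. Their solutions develop kinks, and the relevant weak solution is the viscosity solution. Monotone schemes converge to it, but with at most first order accuracy. Accurate computations therefore rely on essentially non-oscillatory (ENO) and weighted ENO (WENO) reconstructions, inserted into a monotone numerical Hamiltonian \cite{OS91,JP00,OF03}. These schemes have performed well for decades, particularly on convex problems, without a general proof of convergence.

Let $\T^d=\R^d/\Z^d$. Our goal is to decide whether they converge for
\begin{align}
u_t+H(\nabla u)&=0,\quad x\in\T^d,\ t>0,\label{HJ}\\
u(x,0)&=u_0(x).\label{IC}
\end{align}
Throughout, $H$ is convex and even in each variable, with $H(0)=0$ and $H(p)>0$ for $p\neq0$. By comparison with constants, the viscosity solution satisfies $\min u_0\le u\le\max u_0$. The basic example is $H(p)=|p|$, which describes motion with unit normal speed.

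Our main contribution is a negative answer in this basic example (Theorem \ref{main}). In three dimensions there is one $C^\infty$ function $u_0$ such that, for every large $N$, the WENO-Godunov solution with grid size $1/N$ takes values below $-\exp(c_0N^{1/3})$ at any fixed positive time. The fifth order scheme recommended in \cite{OF03} is included, with any value of its regularization parameter. For the generic $1$-Lipschitz initial function, the numerical solutions are unbounded in every open set. The generic statement also holds for smooth Hamiltonians such as $|p|^2/2$ and $\sqrt{1+|p|^2}-1$.

Before proceeding, we describe the mechanism. Consider the repeating values $0,0,1,1$ on a grid line of unit spacing. A monotone upwind scheme leaves the zeros in place. The third order WENO scheme sees a parabola that dips between them, and lowers them at rate $1/2$. It lowers the ones at rate $5/6$, so in one dimension the oscillation decays. In three dimensions we can arrange that every zero lies on three such lines, while every one lies on one such line and two constant lines. The rates become $\sqrt3/2$ and $5/6$. Since $\sqrt3/2>5/6$, the oscillation grows exponentially, on the time scale of the grid.

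The paper is organized as follows. In Section \ref{sec:general} we define the schemes and show how a growing pattern yields fixed initial functions for which they diverge. Section \ref{sec:iso} treats isotropic equations, including equations on surfaces. Section \ref{sec:aniso} treats anisotropic and static equations. Explicit examples are given in Section \ref{sec:ex}.

\subsection{Previous work: convergence of schemes}
Convergence of monotone schemes is proved in \cite{CL84,BS91}. High order schemes for \eqref{HJ} were introduced in \cite{OSe88,OS91}. WENO versions were developed in \cite{JP00}, following \cite{JS96}, and were adapted to static equations in \cite{ZZQ06}.

The available theory for high order schemes needs additional structure. WENO schemes converge to sufficiently smooth solutions of equations with smooth fluxes \cite{JS96}. MUSCL schemes in one dimension are analyzed in \cite{LS95}. For convex Hamiltonians, error estimates follow from a semiconcavity bound on the numerical solution \cite{LT01}. Convergence can also be enforced by modifying the scheme \cite{QS08}, for instance by blending or filtering it with a monotone one \cite{Ab09,OSa15,BFS16}. A recent approach through local comparison is given in \cite{BC26}. Our results show that the unmodified schemes do not even admit a uniform bound.

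\subsection{Previous work: failures of high order schemes}
The closest earlier observation is in \cite{KPP07}, where computations show high order schemes approaching the wrong solution of \emph{nonconvex} conservation laws. Loss of accuracy of ENO schemes is observed in \cite{RM90}. In \cite{WS07}, the fifth order WENO scheme is shown to be linearly unstable with certain time integrators, such as forward Euler. The instability found here is nonlinear and comes from the spatial discretization. Theorem \ref{barrier} below is in the spirit of the accuracy barrier of \cite{GL85}, although the statement and proof are different. To our knowledge, divergence of the standard WENO schemes for a convex Hamiltonian has not been proved before. We use two classical tools, the perfect codes of Hamming \cite{Ha50} and Baire's method of condensing singularities.

\subsection{Computing on surfaces}
Martin and Tsai \cite{MT19} extend Hamilton-Jacobi-Bellman equations from a surface to a narrow band without any modeling error. Their purpose is to make high order Cartesian schemes available on surfaces, and they use the third order WENO scheme of \cite{ZZQ06}. The convergence of such a computation then rests on that of the Cartesian scheme, which is the question studied here. We return to narrow bands in Section \ref{sec:band}.

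\section{High order schemes and amplified patterns}\label{sec:general}

\subsection{The schemes}
Let $h=1/N$. We regard grid functions $U$ as $N$-periodic functions on $\Z^d$, where the index $i$ stands for the node $hi$. Along one grid line, put $s_j=(U_{j+1}-U_j)/h$. A \emph{reconstruction} is an odd function $R(v_{1-k},\dots,v_{k-1})$ of $2k-1$ variables. It defines the one-sided derivatives
\begin{equation}\label{pm}
p_i^-=R(s_{i-k},\dots,s_{i+k-2}),\qquad p_i^+=R(s_{i+k-1},\dots,s_{i-k+1}).
\end{equation}
As usual, $p^+$ is the mirror image of $p^-$.

For $0\le r<k$, let $P_r$ be the derivative at node $i$ of the polynomial of degree $k$ interpolating $U$ at the nodes $i-1-r,\dots,i-1-r+k$. It is a linear combination of $v_{-r},\dots,v_{k-1-r}$, where $v_j=s_{i-1+j}$. The coefficients are standard \cite{Shu98} and are listed in Table \ref{tab}. WENO schemes of order $2k-1$ take $R=\sum_r\omega_rP_r$, with nonnegative weights of sum one. For $k=2,3$ we consider the weights
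\begin{equation}\label{weights}
\omega_r=\frac{\gamma_r\varphi(\beta_r)}{\sum_l\gamma_l\varphi(\beta_l)}.
\end{equation}
For $k=2$ we have $(\gamma_1,\gamma_0)=(\frac13,\frac23)$, $\beta_1=(v_0-v_{-1})^2$ and $\beta_0=(v_1-v_0)^2$. For $k=3$ we have $(\gamma_2,\gamma_1,\gamma_0)=(\frac1{10},\frac6{10},\frac3{10})$ and
\begin{align*}
\beta_2&=\tfrac{13}{12}(v_{-2}-2v_{-1}+v_0)^2+\tfrac14(v_{-2}-4v_{-1}+3v_0)^2,\\
\beta_1&=\tfrac{13}{12}(v_{-1}-2v_0+v_1)^2+\tfrac14(v_{-1}-v_1)^2,\\
\beta_0&=\tfrac{13}{12}(v_0-2v_1+v_2)^2+\tfrac14(3v_0-4v_1+v_2)^2.
\end{align*}
The function $\varphi$ is positive and nonincreasing. It may depend on $h$, and also on $v$ provided that it is the same for $v$ and $-v$. This covers the classical choice $\varphi(\beta)=(\varepsilon+\beta)^{-2}$, with any of the scalings of $\varepsilon>0$ in \cite{JP00,OF03,ZZQ06}. It also covers the fifth order WENO-Z choice $\varphi(\beta)=1+|\beta_2-\beta_0|/(\varepsilon+\beta)$ of \cite{BCCD08}.

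\begin{definition}
A reconstruction is \emph{of WENO type} if either $k\in\{2,3\}$ and its weights are given by \eqref{weights}, or $k\in\{4,5,6\}$ and $R(v)$ is any convex combination of the $P_r(v)$.
\end{definition}

The second case contains the schemes of orders $7$, $9$ and $11$ in \cite{BSh00}. It also contains the ENO schemes of orders $4$, $5$ and $6$, when ties are broken by mirror-image rules as \eqref{pm} requires.

Applying \eqref{pm} in each direction gives vectors $p^\pm\in\R^d$. The Godunov and Lax-Friedrichs numerical Hamiltonians are
\begin{align}
\widehat H^{G}&=H(\pi_1,\dots,\pi_d),\qquad \pi_j=\max(p_j^-,-p_j^+,0),\label{God}\\
\widehat H^{LF}&=H\Big(\frac{p^-+p^+}{2}\Big)-\frac\sigma2\sum_{j=1}^d(p_j^+-p_j^-).\label{LF}
\end{align}
We integrate $dU/dt=-\widehat H[U]$ from $U_i^0=u_0(hi)$ with time step $\Delta t=\lambda h$, where $\lambda>0$ is fixed and arbitrary. We use any explicit $m$-stage Runge-Kutta method whose Butcher coefficients are nonnegative and whose weights sum to one. Examples are forward Euler, the TVD methods of orders two and three, and the classical fourth order method.

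\begin{definition}
The scheme \emph{blows up} for $u_0$ in an open set $O$ if, for every integer $j\ge1$, there are $N\ge j$, a step $n$ with $n\Delta t\le1/j$, and a node $hi\in O$ such that $U_i^n<-j$.
\end{definition}

Since $\widehat H^G\ge0$, the Godunov scheme satisfies $U^{n+1}\le U^n$. For this scheme, blow-up therefore persists at every fixed time $t>0$.

\subsection{From a pattern to an initial function}

\begin{definition}\label{def:amp}
Let $W:\Z^d\to\{0,1\}$ be periodic and nonconstant. Let $g:(0,\infty)\to(0,\infty)$ be such that $g(q)/q$ is nondecreasing. The scheme \emph{amplifies $W$ at rate $g$} if, for all $h$, $c$ and $q>0$, the function $\widehat H[c+hqW]$ takes a single value $L$ on $\{W=0\}$ and a single value $M$ on $\{W=1\}$, and
$$L\ge g(q),\qquad L-M\ge g(q).$$
\end{definition}

The \emph{block} $B(i,n)$ is the set of indices within $\ell^\infty$ distance $kmn$ of $i$. The value $U^n_i$ depends only on the values of $U^0$ in this block.

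\begin{lemma}\label{growth}
Suppose that the scheme amplifies $W$ at rate $g$. If $W_i=0$ and $U^0=c+hqW$ on $B(i,n)$, then
$$U_i^n\le c-hq\big((1+\lambda\gamma)^n-1\big),\qquad \gamma=g(q)/q.$$
\end{lemma}

\begin{proof}
We may compute $U_i^n$ from the data $c+hqW$ on all of $\Z^d$. For such data, $-\widehat H=-L+(L-M)W$. Since the Runge-Kutta coefficients are nonnegative, induction shows that every stage again has the form $c'+hq'W$, with $q'$ at least as large as at the beginning of the step. Write $U^l=c_l+hq_lW$. As $g$ is increasing and the weights sum to one,
$$q_{l+1}\ge q_l+\lambda g(q_l),\qquad c_{l+1}\le c_l-\lambda hg(q_l).$$
Now $g(q_l)\ge\gamma q_l$, so $q_l\ge q(1+\lambda\gamma)^l$. Summing the second inequality over $l<n$ gives the claim.
\end{proof}

Fix $\psi\in C_c^\infty(\R^d)$ with $\psi(0)=1$ and support in the ball of radius $1/4$. The smooth function
\begin{equation}\label{bump}
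w_{N,i,n}(x)=\sum_{j\in B(i,n)}W_j\,\psi(Nx-j)
\end{equation}
equals $W$ at the nodes of the block, and its $C^l$ norm is at most $C_lN^l$. We first use it to build one smooth initial function that defeats all fine grids.

\begin{theorem}\label{smooth}
Let $d\ge2$, and suppose that the scheme amplifies $W$ at a linear rate $g(q)=\gamma q$. Let $f$ be a continuous function that is constant on a nonempty open set $O$. Then there are $w\in C_c^\infty(O)$ and $c_0>0$ such that, for $u_0=f+w$ and every large $N$,
\begin{equation}\label{explode}
\min_{hi\in O}U_i^{n}\le-\exp(c_0N^{1/3}),\qquad n=\lfloor N^{1/3}\rfloor.
\end{equation}
The function $w$ can be chosen arbitrarily small in any given $C^l$ norm.
\end{theorem}

\begin{proof}
To each $N$ with $2^j\le N<2^{j+1}$, assign a cube $Q_N$ of side $8km\,2^{-2j/3}$. Since $d\ge2$, these $2^j$ cubes fit into one cube of side $8km\,2^{-2j/3}\lceil2^{j/2}\rceil\le16km\,2^{-j/6}$. These lengths are summable in $j$. Hence, for $N_0$ large, the cubes $Q_N$ with $N\ge N_0$ can be placed with disjoint interiors in a compact subset of $O$.

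By periodicity of $W$, there is a node $hi_N$ with $W_{i_N}=0$ within distance $Ch$ of the center of $Q_N$. Put $n_N=\lfloor N^{1/3}\rfloor$. The nodes of $B(i_N,n_N)$ have $\ell^\infty$ distance at most $kmN^{-2/3}$ from $hi_N$. Thus, for $N_0$ large, these nodes and the support of $w_{N,i_N,n_N}$ lie in the interior of $Q_N$. Define
$$w=\sum_{N\ge N_0}\delta_N\,w_{N,i_N,n_N},\qquad\delta_N=\exp(-N^{1/4}).$$
The series converges in every $C^l$, and each norm tends to zero as $N_0\to\infty$.

On the grid of size $1/N$ we have $U^0=c+\delta_NW$ on $B(i_N,n_N)$, where $c$ is the value of $f$ on $O$. Lemma \ref{growth}, with $hq=\delta_N$, gives
$$U^{n_N}_{i_N}\le c+1-\exp\big(n_N\log(1+\lambda\gamma)-N^{1/4}\big).$$
This proves \eqref{explode} for any $c_0<\log(1+\lambda\gamma)$.
\end{proof}

The time in \eqref{explode} is at most $\lambda N^{-2/3}$, so the scheme blows up in $O$. Constant regions occur in practice, since level set functions are often cut off away from the interface \cite{PMOZK99}. The next theorem does not assume such a region. Recall that a subset of a complete metric space is \emph{residual} if it contains a countable intersection of dense open sets.

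\begin{theorem}\label{generic}
Suppose that $R$ is continuous and that the scheme amplifies $W$ at some rate $g$.
\begin{enumerate}
\item In the space of $1$-Lipschitz functions on $\T^d$ with the uniform metric, the initial functions for which the scheme blows up in every nonempty open set form a residual set.
\item In $C^1(\T^d)$, the initial functions for which the scheme blows up in $\T^d$ form a residual set.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal U(O,j)$ be the set of $u_0$ for which $U_i^n<-j$ for some $N\ge j$, some $n$ with $n\Delta t\le1/j$, and some node $hi\in O$. It is open in either space, because $U_i^n$ is a continuous function of finitely many values of $u_0$. We show that it is dense, for $O$ in a countable base in case (1) and for $O=\T^d$ in case (2). Both statements then follow by intersecting these sets.

First we approximate a given function $f$ by a function $\tilde f$ that is constant on a ball in $O$. In case (1), choose $x_*\in O$ and set
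$$\tilde f=f-\max\big(-\rho,\min(\rho,f-f(x_*))\big).$$
This function is $1$-Lipschitz, differs from $f$ by at most $\rho$, and is constant on the ball of radius $\rho$ about $x_*$. In case (2), let $x_*$ be a minimum point of $f$ and set
$$\tilde f=f(x_*)+\chi\big((x-x_*)/\rho\big)\,(f-f(x_*)).$$
Here $\chi$ is smooth, vanishes on the unit ball, and equals one outside the ball of radius two. Since $\nabla f(x_*)=0$, we have $\tilde f\to f$ in $C^1$ as $\rho\to0$.

Now fix a small $q>0$. Let $n=\lceil(\log N)^2\rceil$, and choose $i$ with $W_i=0$ and $|hi-x_*|\le Ch$. For large $N$, the block $B(i,n)$ and the support of $w_{N,i,n}$ lie in the ball where $\tilde f$ is constant. The function $u_0=\tilde f+hq\,w_{N,i,n}$ differs from $\tilde f$ by at most $Cq$ in $C^1$. In case (1) it is still $1$-Lipschitz if $q$ is small. As $N\to\infty$, we have $n\Delta t\to0$, while $hq(1+\lambda g(q)/q)^n\to\infty$. By Lemma \ref{growth}, $u_0\in\mathcal U(O,j)$ for large $N$.
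\end{proof}

\subsection{Reconstruction on lines of period four}
It remains to find amplified patterns. Call a grid line \emph{active} if the values of $W$ on it are $0,0,1,1$, repeated periodically. Define
$$a=R\big((q\sin\tfrac{j\pi}2)_{|j|<k}\big),\qquad b=R\big((q\cos\tfrac{j\pi}2)_{|j|<k}\big).$$

\begin{table}[ht]
\caption{The coefficients of $v_{-r},\dots,v_{k-1-r}$ in $DP_r$, and the values of $DP_r$ at $v_j=\sin(j\pi/2)$ and at $v_j=\cos(j\pi/2)$.}\label{tab}
\begin{tabular}{|c|c|c|l|r|r|}\hline
$k$&$D$&$r$&coefficients&sine&cosine\\\hline
2&2&1&$-1,\ 3$&1&3\\
&&0&$1,\ 1$&1&1\\\hline
3&6&2&$2,\ -7,\ 11$&7&9\\
&&1&$-1,\ 5,\ 2$&3&5\\
&&0&$2,\ 5,\ -1$&5&3\\\hline
4&12&3&$-3,\ 13,\ -23,\ 25$&20&12\\
&&2&$1,\ -5,\ 13,\ 3$&8&12\\
&&1&$-1,\ 7,\ 7,\ -1$&8&8\\
&&0&$3,\ 13,\ -5,\ 1$&12&8\\\hline
5&60&4&$12,\ -63,\ 137,\ -163,\ 137$&100&12\\
&&3&$-3,\ 17,\ -43,\ 77,\ 12$&52&60\\
&&2&$2,\ -13,\ 47,\ 27,\ -3$&40&48\\
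&&1&$-3,\ 27,\ 47,\ -13,\ 2$&48&40\\
&&0&$12,\ 77,\ -43,\ 17,\ -3$&60&52\\\hline
6&60&5&$-10,\ 62,\ -163,\ 237,\ -213,\ 147$&60&$-28$\\
&&4&$2,\ -13,\ 37,\ -63,\ 87,\ 10$&60&52\\
&&3&$-1,\ 7,\ -23,\ 57,\ 22,\ -2$&44&52\\
&&2&$1,\ -8,\ 37,\ 37,\ -8,\ 1$&44&44\\
&&1&$-2,\ 22,\ 57,\ -23,\ 7,\ -1$&52&44\\
&&0&$10,\ 87,\ -63,\ 37,\ -13,\ 2$&52&60\\\hline
\end{tabular}
\end{table}

\begin{lemma}\label{line}
Let $U=c+hqW$ with $q>0$. On a constant line, $p^\pm=0$. On an active line, $(p^-,p^+)$ equals $(-b,-a)$ and $(a,b)$ at the two zeros of $W$, and $(b,a)$ and $(-a,-b)$ at the two ones. If $R$ is of WENO type, then
\begin{equation}\label{ab}
a\ge q/2,\qquad-a\le b\le\tfrac53a.
\end{equation}
\end{lemma}

\begin{proof}
Since $R$ is odd, $R(0)=0$. Number an active line so that $W_0=W_1=0$. Then $s_j=q\sin(j\pi/2)$. By \eqref{pm}, the arguments of $R$ in $p_1^-$, $p_1^+$, $p_2^-$, $p_2^+$ are $v_j=s_j$, $s_{1-j}$, $s_{1+j}$, $s_{2-j}$. These give the values $a$, $b$, $b$, $a$. The other two nodes follow from $s_{j+2}=-s_j$.

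For $k=2$, both candidates for $a$ equal $q/2$. For $b$, the two indicators are equal, so $\omega_r=\gamma_r$. Hence
\begin{equation}\label{ab3}
a=q/2,\qquad b=\tfrac13\cdot\tfrac32q+\tfrac23\cdot\tfrac12q=\tfrac56q.
\end{equation}
For $k=3$, the indicators $(\beta_2,\beta_1,\beta_0)$ are $q^2(\frac{25}3,1,\frac{25}3)$ for $a$ and $q^2(1,\frac{13}3,1)$ for $b$. Table \ref{tab} then gives
\begin{equation}\label{ab5}
\frac aq=\frac{9\varphi(q^2)+11\varphi(\frac{25}3q^2)}{18\varphi(q^2)+12\varphi(\frac{25}3q^2)}\in\Big[\frac12,\frac23\Big],\qquad
\frac bq=\frac{3\varphi(q^2)+5\varphi(\frac{13}3q^2)}{4\varphi(q^2)+6\varphi(\frac{13}3q^2)}\in\Big[\frac34,\frac45\Big].
\end{equation}
For $k=4,5,6$, the table shows that $a\ge\frac23q$ and $-\frac7{15}q\le b\le q$, whatever the weights are. In each case \eqref{ab} holds.
\end{proof}

In particular, on an active line the upwind quantity in \eqref{God} is
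\begin{equation}\label{rates}
\pi=a\ \text{ at the zeros of }W,\qquad\pi=\max(b,0)\ \text{ at the ones of }W.
\end{equation}
This uses only $a\ge0$ and $b\ge-a$.

\section{The Isotropic Case}\label{sec:iso}

\subsection{Three dimensions}
For $j\in\Z$, let $e(j)=\lfloor j/2\rfloor\bmod2$. Define
\begin{equation}\label{W3}
W_i=\begin{cases}0&\text{if }e(i_1)=e(i_2)=e(i_3),\\1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{code}
Every grid line is active or constant. Each zero of $W$ lies on three active lines, and each one lies on exactly one active line.
\end{lemma}

\begin{proof}
Along a grid line, two of the three bits are fixed. If they agree, the line is active. If they differ, then $W=1$ on the line. At a zero of $W$ all three pairs of bits agree. At a one, exactly one pair agrees.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $d\ge3$ and $H(p)=\Phi(|p|)$, where $\Phi$ is convex and $\Phi(0)=0<\Phi(s)$ for $s>0$. The Godunov scheme with any reconstruction of WENO type amplifies \eqref{W3} at the rate
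$$g(q)=\Big(\frac{3\sqrt3}5-1\Big)\,\Phi\Big(\frac{5q}6\Big).$$
Consequently, for every $\lambda>0$:
\begin{enumerate}
\item If $H(p)=|p|$, there is $u_0\in C^\infty(\T^d)$ such that \eqref{explode} holds for all large $N$, and the same bound holds at all later steps.
\item If $R$ is continuous, the scheme blows up for a residual set of initial functions in $C^1(\T^d)$. It blows up in every nonempty open set for a residual set of $1$-Lipschitz initial functions.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d>3$ the pattern is constant in the remaining directions, which contribute nothing. By Lemma \ref{code} and \eqref{rates},
$$L=\Phi(\sqrt3\,a),\qquad M=\Phi(\max(b,0)).$$
By \eqref{ab}, $0\le M\le\Phi(5a/3)$. Since $\Phi(s)/s$ is nondecreasing and $3\sqrt3>5$, we have $L\ge\frac{3\sqrt3}5\Phi(5a/3)$. Together with $a\ge q/2$, this gives $L\ge L-M\ge g(q)$. Statement (1) follows from Theorem \ref{smooth} with $f=0$ and from $U^{n+1}\le U^n$. Statement (2) is Theorem \ref{generic}.
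\end{proof}

For $H(p)=|p|$ and $H(p)=\sqrt{1+|p|^2}-1$, the characteristic speeds are at most one. For small $\lambda$ the CFL condition thus holds throughout the blow-up.

\subsection{A barrier for second order reconstructions}
The zeros of \eqref{W3} correspond to the words $000$ and $111$, which form the smallest nontrivial Hamming code. Longer codes show that no choice of limiter on four points works in all dimensions.

\begin{theorem}\label{barrier}
Let $R(v_{-1},v_0,v_1)$ be a reconstruction that is exact for quadratic polynomials and satisfies $0\le R(0,q,0)\le Kq$ for $q>0$. Suppose that $d\ge2^l-1>4K^2$ for some integer $l\ge2$. Then the Godunov scheme for $u_t+|\nabla u|=0$ blows up for some $C^\infty$ initial function.
\end{theorem}

\begin{proof}
The slopes $(-q,0,q)$ are those of a quadratic, so exactness gives $a=q/2$. By assumption, $0\le b\le Kq$. Let $d_0=2^l-1$, and let $\xi_1,\dots,\xi_{d_0}$ be the nonzero vectors of $(\Z/2)^l$. Set $W_i=0$ if $S(i)=\sum_{j\le d_0}e(i_j)\xi_j$ vanishes, and $W_i=1$ otherwise.

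For $j\le d_0$, the line through $i$ in direction $j$ is active if $S(i)\in\{0,\xi_j\}$. All other lines are constant. Thus each zero of $W$ lies on $d_0$ active lines, and each one lies on exactly one. By \eqref{rates}, $L=\sqrt{d_0}\,q/2$ and $0\le M\le Kq$. Theorem \ref{smooth} applies with $\gamma=\sqrt{d_0}/2-K>0$.
\end{proof}

The minmod, van Leer and superbee reconstructions all have $R(0,q,0)=q$. They therefore diverge for $d\ge7$.

\subsection{Extension to a narrow band}\label{sec:band}
Let $\Gamma\subset\R^3$ be a smooth closed surface with closest point mapping $P_\Gamma$. Fix a narrow band whose radius is smaller than the reach of $\Gamma$ and independent of $h$. The extension of \cite{MT19}, applied to $u_t+|\nabla_\Gamma u|=0$, is
\begin{equation}\label{band}
\bar u_t+|\mathbf B(z)\nabla\bar u|=0,\qquad\bar u(z,0)=u_0(P_\Gamma z).
\end{equation}
We take their free parameter $\mu$ equal to one, as in their computations. The only property of the tensor $\mathbf B$ that we need is that $\mathbf B=I$ over a flat part of $\Gamma$. One might hope that data which are constant along normals avoid the instability. This is not so.

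\begin{theorem}\label{thm:band}
Suppose that $\Gamma$ contains an open piece $\Sigma$ of a plane with normal $\nu=(1,\sqrt2,0)/\sqrt3$. Discretize \eqref{band} on $h\Z^3$ by any method that agrees with a Godunov scheme of WENO type at the nodes whose stencils lie in the part of the band over $\Sigma$. Then there is $u_0\in C^\infty(\Gamma)$ such that \eqref{explode} holds in the band for all large $N$, whatever the boundary closure.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{smooth}, place squares $Q_N$ with disjoint interiors in a compact subset of $\Sigma$, now of side $16km\,2^{-2j/3}$. Choose a zero $i_N$ of \eqref{W3} with $hi_N$ within distance $Ch$ of the center of $Q_N$. For large $N$, the nodes of $B(i_N,n_N)$ lie in the band and project into the middle half of $Q_N$.

For $\xi\in\Z^3\setminus\{0\}$ we claim that $|\xi\times\nu|\ge1/(3|\xi|)$. If $\xi_3\ne0$, then $|\xi\times\nu|\ge1$. If $\xi_3=0$, then
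$$\sqrt3\,|\xi\times\nu|=|\sqrt2\,\xi_1-\xi_2|=\frac{|2\xi_1^2-\xi_2^2|}{|\sqrt2\,\xi_1+\xi_2|}\ge\frac1{\sqrt3\,|\xi|}.$$
Two indices of the block differ by some $\xi$ with $|\xi|\le4kmN^{1/3}$. The projections of the corresponding nodes are therefore at least $N^{-4/3}/(12km)$ apart.

At the projection of each node $hi$ of the block, place a smooth bump of height $\delta_NW_i$ whose radius is a third of this separation. The bumps for a given $N$ have disjoint supports in $Q_N$, and their sum has $C^l$ norm at most $C_lN^{4l/3}\delta_N$. The sum $u_0$ over all $N\ge N_0$ is therefore smooth. Moreover, $u_0\circ P_\Gamma=\delta_NW$ on $B(i_N,n_N)$. The value $U_{i_N}^{n_N}$ depends only on this block, so Lemma \ref{growth} and Theorem \ref{main} give \eqref{explode}.
\end{proof}

\section{The Anisotropic Case}\label{sec:aniso}

In this section $H$ is a norm that is invariant under permutations and sign changes of the coordinates, with $H(1,0,\dots,0)=1$. Then \eqref{HJ} is the Bellman equation for motion with a direction dependent speed, and \eqref{LF} is monotone for $\sigma\ge1$. Put $\kappa=H(1,\dots,1)\le d$. For the $\ell^r$ norm, $\kappa=d^{1/r}$.

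\subsection{Lax-Friedrichs schemes and two dimensions}

\begin{theorem}\label{thm:aniso}
In each of the following cases the scheme amplifies a pattern at a linear rate. Hence Theorem \ref{smooth} applies, and so does Theorem \ref{generic} if $R$ is continuous.
\begin{enumerate}
\item $d=3$ and $R$ is of WENO type, with $\widehat H^G$ and $\kappa>5/3$.
\item $d=3$ and $R$ is of WENO type, with $\widehat H^{LF}$ and $1\le\sigma<\kappa-1$.
\item $d=3$, $H(p)=|p|$, and $R$ is the fifth order WENO-Z reconstruction, with $\widehat H^{LF}$ and $1\le\sigma\le2$.
\item $d=2$ and $R$ is the third order WENO reconstruction, either with $\widehat H^G$ and $\kappa>5/3$, or with $\widehat H^{LF}$, $H(p)=|p_1|+|p_2|$ and $\sigma=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1)--(3) we use the pattern \eqref{W3}. In case (1), $L=\kappa a$ and $0\le M\le\frac53a$, so we may take $g(q)=(\kappa-\frac53)q/2$.

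For the Lax-Friedrichs scheme, Lemma \ref{line} shows that $|p^-+p^+|=a+b$ on an active line. The difference $p^+-p^-$ equals $b-a$ at the zeros of $W$ and $a-b$ at the ones. Thus
\begin{equation}\label{LM}
L=\kappa\,\frac{a+b}2-\frac{3\sigma}2(b-a),\qquad M=\frac{a+b}2+\frac\sigma2(b-a).
\end{equation}
Since $\kappa\le3$ and $\sigma\ge1$, both $L$ and $L-M$ are nonincreasing in $b$. At $b=\frac53a$ they equal $(\frac43\kappa-\sigma)a$ and $\frac43(\kappa-1-\sigma)a$. This proves (2), with $g(q)=\frac23(\kappa-1-\sigma)q$.

In case (3), $\beta_2=\beta_0$ in both reconstructions, so $\varphi\equiv1$. By \eqref{ab5}, $a=\frac23q$ and $b=\frac45q$. Then $M>0$ and $L-M=\frac1{15}\big(11(\sqrt3-1)-4\sigma\big)q$, which is positive for $\sigma\le2$.

For (4), let $W$ have periods $6$ and $4$, and be given on one period by
$$\begin{matrix}1&1&1&0&0&1\\1&1&1&0&0&1\\0&0&1&1&1&1\\0&0&1&1&1&1\end{matrix}$$
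with $i_1=0,\dots,5$ running from left to right. The columns $i_1=2,5$ are constant, and the others are active. Up to a shift by three, each row is $0,0,1,1,1,1$. On this row, \eqref{ab3} and Table \ref{tab} give
\begin{align*}
p_1^-&=q/2,&p_1^+&=5q/6,\\
p_2^-&=5q/6,&p_2^+&=R(0,0,q)\in[0,q/2],\\
p_3^-&=R(q,0,0)\in[-q/2,0],&p_3^+&=0.
\end{align*}
The nodes $0,5,4$ are the mirror images of $1,2,3$. Hence $(\pi_1,\pi_2)=(q/2,q/2)$ at the zeros of $W$. At the ones it equals $(5q/6,0)$ in the constant columns and $(0,5q/6)$ in the active columns. For the Godunov scheme, $L=\kappa q/2$ and $M=5q/6$, as required.

In this pattern $p_j^-p_j^+\ge0$ everywhere. It follows that $\frac12|p_j^-+p_j^+|-\frac12(p_j^+-p_j^-)=\pi_j$. For the $\ell^1$ norm with $\sigma=1$, the two numerical Hamiltonians therefore agree on the pattern.
\end{proof}

\subsection{Static equations}
At the threshold $L=M$, the pattern becomes a stationary discrete solution. Consider the anisotropic Eikonal equation
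\begin{equation}\label{static}
H(\nabla u)=1\ \text{ in }\T^3\setminus\{0\},\qquad u(0)=0.
\end{equation}
Its viscosity solution is the distance to $0$ in the dual norm. The third order sweeping methods of \cite{ZZQ06} are designed to solve $\widehat H[U]=1$ at the nodes outside the target set.

\begin{proposition}
Let $R$ be the third order WENO reconstruction, and let $4$ divide $N$. Take either $\widehat H^G$ with $\kappa=5/3$, or $\widehat H^{LF}$ with $\sigma=\kappa-1\ge1$. Then the discrete form of \eqref{static} has a solution with $0\le U\le6h/5$. These solutions converge uniformly to zero, which does not solve \eqref{static}.
\end{proposition}

\begin{proof}
Take $U=hqW$ with $W$ from \eqref{W3}, so that $U_0=0$. By \eqref{ab3}, the Godunov scheme has $L=M=5q/6$, and we choose $q=6/5$. By \eqref{LM}, the Lax-Friedrichs scheme has $L=M=(4+\sigma)q/6$, and we choose $q=6/(4+\sigma)$.
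\end{proof}

The first case holds for the $\ell^r$ norm with $r=\log3/\log(5/3)\approx2.15$. The second holds for $r=\log_23$ and $\sigma=1$. We do not claim that sweeping from the usual starting guess reaches these solutions.

\section{Examples}\label{sec:ex}

The numbers in this section come from the formulas above, not from simulations.

\subsection{Example 1}
Let $\chi_j=\sqrt2\cos\big(\frac\pi2(Nx_j-\frac12)\big)$, where $4$ divides $N$. The trigonometric polynomial
$$u_0=\frac\delta4\,(3-\chi_1\chi_2-\chi_2\chi_3-\chi_3\chi_1)$$
equals $\delta W$ on the grid, with $W$ as in \eqref{W3}. The instability can thus be checked on a periodic $4\times4\times4$ grid. For $H(p)=|p|$ and the Godunov scheme, the growth rate is $\gamma=(\sqrt3a-b)/q$. Its values are given in Table \ref{tab:rates}. When $\gamma$ is independent of $q$, each step of the third order TVD Runge-Kutta method multiplies $\max U-\min U$ by $1+z+z^2/2+z^3/6$, where $z=\lambda\gamma$.

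\begin{table}[ht]
\caption{Growth rates for $u_t+|\nabla u|=0$ in three dimensions. The second and third rows use $\varphi(\beta)=(\varepsilon+\beta)^{-2}$.}\label{tab:rates}
\begin{tabular}{|l|c|c|c|}\hline
reconstruction&$a/q$&$b/q$&$\gamma$\\\hline
third order WENO&$1/2$&$5/6$&0.0327\\
fifth order WENO, $q^2/\varepsilon\to\infty$&$318/631$&$276/365$&0.1167\\
fifth order WENO, $q^2/\varepsilon\to0$&$2/3$&$4/5$&0.3547\\
fifth order WENO-Z&$2/3$&$4/5$&0.3547\\\hline
\end{tabular}
\end{table}

\subsection{Example 2}
With a fixed $\varepsilon$, a weaker instability occurs even in one dimension.

\begin{proposition}
Consider $u_t+|u_x|=0$ and the fifth order Godunov scheme with $\varphi(\beta)=(\varepsilon+\beta)^{-2}$, where $\varepsilon>0$ is fixed and $\lambda$ is sufficiently small. There are initial functions $u_{0,N}\to0$ in $C^\infty(\T)$, for $N$ divisible by $3$, such that for every $t>0$,
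$$\limsup_{N\to\infty}\ \min_iU_i^{\lfloor t/\Delta t\rfloor}\le-c_1\sqrt\varepsilon\,t.$$
Here $c_1>0$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $W$ repeat the values $0,0,1$, and let $U=c+hqW$. By Table \ref{tab}, the candidates $(P_2,P_1,P_0)$ are $q(\frac32,\frac12,1)$ for $p_1^-$, $q(3,1,\frac12)$ for $p_1^+$, and $q(\frac32,\frac12,-\frac12)$ for $p_2^-$. By symmetry, $p_2^+=-p_2^-$, and node $0$ is the mirror image of node $1$. Hence the form $c+hqW$ is preserved, with
$$L=p_1^-\in[q/2,3q/2],\qquad M=\max(p_2^-,0)\in[0,3q/2].$$
As $q^2/\varepsilon\to0$ the weights tend to $\gamma_r$, so $L/q\to\frac34$ and $M/q\to\frac3{10}$. Thus $L-M\ge q/4$ for $q\le q_*:=16c_1\sqrt\varepsilon$, if $c_1$ is small.

Since $|L-M|\le3q/2$, for small $\lambda$ the amplitudes of all stages of step $n$, and also $q_{n+1}$, lie in $[q_n/2,2q_n]$. If $q_n\le q_*/2$, then $q_{n+1}\ge(1+\lambda/8)q_n$. Otherwise $q_{n+1}\ge q_*/4$. Take
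$$u_{0,N}(x)=\tfrac13e^{-\sqrt N}\big(1+2\cos\tfrac{2\pi}3(Nx-2)\big),$$
which equals $e^{-\sqrt N}W$ on the grid. After $O(\sqrt N)$ steps, and so after a time tending to zero, $q_n\ge q_*/4$ holds permanently. From then on $L\ge q_*/16$ at every stage, so the values at the zeros of $W$ decrease at least at this rate.
\end{proof}

\section{Summary and conclusion}

We have shown that convexity of the Hamiltonian, a monotone numerical Hamiltonian, and a small CFL number do not ensure convergence of WENO schemes. For the level set equation in three dimensions, the Godunov schemes of orders three to eleven diverge for some smooth initial functions and, when the weights are continuous, for generic $C^1$ and Lipschitz ones. A general convergence theorem must therefore restrict the data or add a safeguard, such as the filters of \cite{OSa15,BFS16}.

Our examples are seeded by small oscillations in regions where the gradient vanishes. They do not show that rounding errors excite the instability, and they do not conflict with the high order convergence observed for particular problems, including those in \cite{MT19}. For the Euclidean norm, several cases remain open: fixed initial functions in two dimensions, the ENO schemes of orders two and three in three dimensions, and the Lax-Friedrichs scheme with the classical third and fifth order weights. Narrow bands of width $O(h)$ are also not covered, because the pattern needs room to grow.

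\end{document}
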